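\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\arabic*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{numtheorem}[1]{\medskip\noindent{\bf Theorem~#1.}\em}{\medskip}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}

\title{A short proof of the Grisales G\'omez--Murai--Novik conditions on $h$-vectors of simplicial balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Grisales G\'omez, Murai, and Novik recently used generic initial ideals to find necessary conditions on the $h$-vectors of simplicial balls of dimension at least $5$. Their conditions complete the description of these vectors in dimensions $5$ and $6$. We give a short proof of their theorem, based on two estimates for the rank of multiplication by a linear form from degree one to degree two. One estimate is proved by a few lines of linear algebra, and the other by a single dimension count.
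\end{abstract}

\section{Introduction}

Which integer vectors are $h$-vectors of triangulations of a given space? For spheres, the answer is the $g$-theorem of Billera and Lee~\cite{BLsuff} and Stanley~\cite{Stanley80}, whose extension from polytopes to all simplicial spheres is due to \cite{Adiprasito,APP,KaruXiao,PP}.

For balls, Billera and Lee~\cite{BL} obtained necessary conditions by applying the $g$-theorem to the boundaries of a ball and of its iterated cones. These conditions suffice up to dimension $4$ \cite{Kolins,LeeSchmidt}. Kolins~\cite{Kolins} proved that they suffice in no higher dimension, constructed a large family of balls, and conjectured a characterization in dimension $5$. Grisales G\'omez, Murai, and Novik~\cite{GMN} settled his conjecture, and the case of dimension $6$ as well (see Theorem~\ref{thm:56}), by means of the following result. The purpose of this note is to give it a simpler proof.

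\begin{numtheorem}{\ref{thm:main}}
Suppose that $d\ge 6$ and that $(1,h_1,\dots,h_{d-1},0)$ is the $h$-vector of a simplicial $(d-1)$-ball $\Delta$, with $h_2>0$. Then, for some integer $m\ge0$, both of the following are $M$-sequences:
\begin{enumerate}
\item $(1,\ h_1-m-1,\ h_2-h_1+m,\ \max\{h_3-h_2,0\})$;
\item $(1,\ h_1-h_{d-1}-m,\ h_2-h_{d-2},\ \dots,\ h_k-h_{d-k})$, where $k=\lfloor (d-1)/2\rfloor$.
\end{enumerate}
\end{numtheorem}

The proof in \cite{GMN} constructs algebras having these Hilbert functions. It passes to generic initial ideals, uses strong stability to locate socle elements, and compares the socles for $\Delta$ and $\partial\Delta$ through a Mayer--Vietoris sequence and the Snake Lemma. Our proof needs none of these steps. Macaulay's inequalities involve only consecutive entries, so it is enough to check that the entries in degree one are large enough for those in degree two. Two short lemmas on ranks do this. The $g$-theorem is used only as a numerical statement about $\partial\Delta$, and not at all when $d=6$.

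The integer $m$ and the auxiliary sphere that we use are the same as in \cite{GMN}, and our Lemma~\ref{lem:boundary} is the case $i=1$ of \cite[Lemma~3.2]{GMN}, restated in terms of ranks. Its proof here rests on restricting to the star of a vertex, a device familiar from Kalai's work~\cite{Kalai}. Lemma~\ref{lem:rank} is the degree-two case of Green's hyperplane restriction theorem~\cite{Green}, and its proof is a stripped-down form of Green's induction. Both lemmas are proved in full.

Section~\ref{sec:prelim} states the background results that we quote. Section~\ref{sec:rank} contains the two lemmas. In Section~\ref{sec:main}, we prove Theorem~\ref{thm:main} and recall how it yields the characterization for $5$- and $6$-balls.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes}

A \emph{simplicial ball} or \emph{sphere} is a finite simplicial complex whose geometric realization is homeomorphic to a ball or a sphere. The \emph{$h$-vector} of an $(e-1)$-dimensional complex $X$ is defined by
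\[
\sum_i h_i(X)\,t^i=\sum_{F\in X}t^{|F|}(1-t)^{e-|F|}.
\]
Its \emph{$g$-vector} $g(X)$ has entries $g_0=1$ and $g_i(X)=h_i(X)-h_{i-1}(X)$ for $1\le i\le\lfloor e/2\rfloor$.

\subsection{$M$-sequences}

A \emph{standard graded algebra} is a quotient $R=\bigoplus_i R_i$ of some $\R[x_1,\dots,x_n]$ by a proper homogeneous ideal. A sequence of the form $(\dim R_0,\dots,\dim R_p)$ is an \emph{$M$-sequence}.

For positive integers $a$ and $i$, write $a=\binom{n_i}{i}+\dots+\binom{n_j}{j}$ with $n_i>\dots>n_j\ge j\ge1$. Put $a^{\langle i\rangle}=\binom{n_i+1}{i+1}+\dots+\binom{n_j+1}{j+1}$ and $0^{\langle i\rangle}=0$. Macaulay~\cite{Macaulay} proved that a sequence $(1,a_1,\dots,a_p)$ of nonnegative integers is an $M$-sequence exactly when $a_{i+1}\le a_i^{\langle i\rangle}$ for $1\le i<p$. As $a^{\langle1\rangle}=\binom{a+1}{2}$, an $M$-sequence $(1,a_1,\dots,a_p)$ with $p\ge2$ remains an $M$-sequence if we
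\begin{enumerate}[label=(M\arabic*)]
\item replace $a_1$ by any integer $b\ge0$ such that $a_2\le\binom{b+1}{2}$, or
\item lower $a_p$ to any nonnegative integer.
\end{enumerate}

\subsection{The Stanley--Reisner ring}

For a complex $X$, the ring $\R[X]$ is the polynomial ring with one variable for each vertex, modulo the monomials whose supports are not faces. If $Y$ is a subcomplex of $X$, then $\R[Y]$ is a quotient of $\R[X]$. The word \emph{generic} means ``in a suitable nonempty Zariski open set.''

\begin{theorem}[Reisner~\cite{Reisner}, Stanley~{\cite[Chapter~II]{Stanley96}}]\label{thm:CM}
If $\Delta$ is a simplicial $(d-1)$-ball and $\Theta$ consists of $d$ generic linear forms, then $\dim(\R[\Delta]/(\Theta))_i=h_i(\Delta)$ for all $i$.
\end{theorem}

The next result is Kalai's theorem on the generic rigidity of spheres, in the algebraic form given to it by Lee. It is also the degree-two case of the algebraic $g$-theorem.

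\begin{theorem}[Kalai~\cite{Kalai}, Lee~\cite{Lee}]\label{thm:rigid}
If $\Lambda$ is a simplicial $(e-1)$-sphere, $e\ge4$, and $L$ consists of $e+1$ generic linear forms, then $\dim(\R[\Lambda]/(L))_2=g_2(\Lambda)$.
\end{theorem}

\subsection{Known conditions on the $h$-vectors of simplicial balls}

Let $\Delta$ be a simplicial $(d-1)$-ball with $h$-vector $(1,h_1,\dots,h_{d-1},0)$. Its boundary $\partial\Delta$ is a simplicial $(d-2)$-sphere, and the Dehn--Sommerville relations for balls (see \cite{BL} or \cite[Section~3]{Kolins}) say that
\begin{equation}\label{eq:DS}
g_i(\partial\Delta)=h_i-h_{d-i}\qquad\text{for }1\le i\le\lfloor(d-1)/2\rfloor .
\end{equation}

\begin{theorem}[$g$-theorem \cite{Adiprasito,APP,KaruXiao,PP}]\label{thm:g}
The $g$-vector of every simplicial sphere is an $M$-sequence.
\end{theorem}

The remaining two facts are needed only for Theorem~\ref{thm:56}. First, Billera and Lee~\cite{BL} deduced from the statement of Theorem~\ref{thm:g} that
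\begin{equation}\label{eq:tail}
h_{\lceil d/2\rceil}\ge h_{\lceil d/2\rceil+1}\ge\dots\ge h_{d-1}.
\end{equation}
Second, Kolins' construction gives the following in dimensions $5$ and $6$.

\begin{theorem}[{Kolins~\cite[Theorems 14 and 17]{Kolins}}]\label{thm:Kolins}
Let $d\in\{6,7\}$. A nonnegative integer vector $(1,h_1,\dots,h_{d-1},0)$ is the $h$-vector of a simplicial $(d-1)$-ball provided that \eqref{eq:tail} holds and that the two sequences of Theorem~\ref{thm:main}, with $m=0$, are $M$-sequences.
\end{theorem}

\section{The rank of multiplication by a linear form}\label{sec:rank}

This section provides two lower bounds on the rank of multiplication by a generic linear form. The first holds in any standard graded algebra.

\begin{lemma}\label{lem:rank}
Let $R$ be a standard graded algebra and $r\ge0$ an integer. If $\dim yR_1\le r$ for all $y\in R_1$, then $\dim R_2\le\binom{r+1}{2}$.
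\end{lemma}

\begin{proof}
We use induction on $r$. There is nothing to prove if $R_2=0$, so pick $x\in R_1$ with $xR_1\ne0$; in particular, $r\ge1$. Set $\bar R=R/(x)$. If $y\in R_1$ and $xy\neq0$, then the surjection $yR_1\to y\bar R_1$ kills the nonzero element $xy$, and so $\dim y\bar R_1\le r-1$. Such $y$ are dense in $R_1$, and an upper bound on rank is a closed condition, so this bound holds for all $y$. By induction,
\[
\dim R_2=\dim xR_1+\dim\bar R_2\le r+\binom r2=\binom{r+1}{2}.\qedhere
\]
\end{proof}

Now let $\Delta$ be a simplicial $(d-1)$-ball on the vertex set $\{1,\dots,n\}$, where $d\ge6$, and write $h_i=h_i(\Delta)$. Choose generic linear forms $\Theta=(\theta_1,\dots,\theta_d)$ in $x_1,\dots,x_n$, and put
\[
A=\R[\Delta]/(\Theta),\qquad C=\R[\partial\Delta]/(\Theta).
\]
By Theorems~\ref{thm:CM} and~\ref{thm:rigid}, $\dim A_i=h_i$ and $\dim C_2=g_2(\partial\Delta)$.

\begin{lemma}\label{lem:boundary}
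For a generic linear form $\ell$ in $x_1,\dots,x_n$,
\[
\dim \ell A_1\ \ge\ h_{d-1}+\dim\ell C_1 .
\]
\end{lemma}

\begin{proof}
Let $0$ be a new vertex, and consider the $(d-1)$-sphere $\Gamma=\Delta\cup(\partial\Delta*\{0\})$. Since $h_i(\Gamma)=h_i+h_{i-1}(\partial\Delta)$, equation \eqref{eq:DS} gives
\[
g_2(\Gamma)=h_2-h_1+g_1(\partial\Delta)=h_2-h_{d-1}.
\]
Row reduction brings $d+1$ generic linear forms in $x_0,\dots,x_n$ to the shape $\theta_1,\dots,\theta_d,x_0-\ell$, with $\Theta$ and $\ell$ generic and free of $x_0$, without changing the ideal that they generate. Hence, by Theorem~\ref{thm:rigid}, the algebra
\[
G=\R[\Gamma]/(\Theta,\,x_0-\ell)
\]
has $\dim G_2=h_2-h_{d-1}$.

Deleting the vertex $0$ from $\Gamma$ leaves $\Delta$, so $G/(\ell)=A/(\ell)$. Restricting to the star $\partial\Delta*\{0\}$ maps $G$ onto $\R[\partial\Delta][x_0]/(\Theta,\,x_0-\ell)=C$, and thus maps $\ell G_1$ onto $\ell C_1$. Therefore
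\[
h_2-h_{d-1}=\dim\bigl(G/(\ell)\bigr)_2+\dim\ell G_1\ \ge\ (h_2-\dim\ell A_1)+\dim\ell C_1.\qedhere
\]
\end{proof}

\section{The necessary conditions; simplicial $5$- and $6$-balls}\label{sec:main}

We are ready to prove the main theorem of \cite{GMN}.

\begin{theorem}[{\cite[Theorem~4.1]{GMN}}]\label{thm:main}
Suppose that $d\ge 6$ and that $(1,h_1,\dots,h_{d-1},0)$ is the $h$-vector of a simplicial $(d-1)$-ball $\Delta$, with $h_2>0$. Then, for some integer $m\ge0$, both of the following are $M$-sequences:
\begin{enumerate}
\item $(1,\ h_1-m-1,\ h_2-h_1+m,\ \max\{h_3-h_2,0\})$;
\item $(1,\ h_1-h_{d-1}-m,\ h_2-h_{d-2},\ \dots,\ h_k-h_{d-k})$, where $k=\lfloor (d-1)/2\rfloor$.
\end{enumerate}
\end{theorem}

\begin{proof}
Keep $A$ and $C$ as in Section~\ref{sec:rank}. A generic linear form $\ell$ maximizes both $r=\dim\ell A_1$ and $s=\dim\ell C_1$. Lemmas~\ref{lem:rank} and~\ref{lem:boundary} then give
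\begin{equation}\label{eq:three}
h_2\le\binom{r+1}{2},\qquad g_2(\partial\Delta)\le\binom{s+1}{2},\qquad r-h_{d-1}\ge s .
\end{equation}
Set $m=h_1-r$, which is nonnegative because $\dim A_1=h_1$.

The algebra $B=A/(\ell)$ has $\dim B_2=h_2-r$ and $\dim B_3\ge h_3-h_2$. By (M2),
\[
(1,\ \dim B_1,\ h_2-r,\ \max\{h_3-h_2,0\})
\]
is an $M$-sequence. The first inequality in \eqref{eq:three} shows that $h_2-r\le\binom r2$ and, as $h_2>0$, that $r\ge1$. So (M1) lets us replace $\dim B_1$ by $r-1$. The result is sequence (1).

By Theorem~\ref{thm:g}, $g(\partial\Delta)$ is an $M$-sequence. By the last two inequalities in \eqref{eq:three}, (M1) lets us replace $g_1(\partial\Delta)$ by $r-h_{d-1}$. In view of \eqref{eq:DS}, the result is sequence (2).
\end{proof}

The characterization in dimensions $5$ and $6$ now follows as in \cite{GMN}.

\begin{theorem}[{\cite[Theorem~4.2]{GMN}}]\label{thm:56}
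For $d\in\{6,7\}$, the $h$-vectors of simplicial $(d-1)$-balls are precisely the nonnegative integer vectors $h=(1,h_1,\dots,h_{d-1},0)$ of the following two kinds: those with $h_2=\dots=h_{d-1}=0$, and those that satisfy both \eqref{eq:tail} and the conclusion of Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
The $h$-vector of a ball is an $M$-sequence by Theorem~\ref{thm:CM}, so it is of the first kind if $h_2=0$. If $h_2>0$, it is of the second kind by \eqref{eq:tail} and Theorem~\ref{thm:main}.

Conversely, gluing a new $(d-1)$-simplex to a ball along a facet of its boundary raises $h_1$ by one and changes no other entry. To realize a vector of the first kind, do this $h_1$ times, starting from a simplex. For the second kind, do it $m$ times, starting from the ball with $h$-vector $h-(0,m,0,\dots,0)$ supplied by Theorem~\ref{thm:Kolins}.
\end{proof}

\begin{remark}
When $d=6$, the proof of Theorem~\ref{thm:main} does not need Theorem~\ref{thm:g}. Sequence (2) then ends with $g_2(\partial\Delta)=\dim C_2\ge0$, and \eqref{eq:three} already shows that it is an $M$-sequence. For general $d$, Theorem~\ref{thm:g} cannot be avoided: when $\Delta$ is the cone over a $(d-2)$-sphere, condition (2) and (M1) imply that the $g$-vector of that sphere is an $M$-sequence.
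\end{remark}

\section*{AI use statement}
This note was written by Claude, an AI system made by Anthropic.

\end{document}
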